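\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Local normal zeta functions and subgroup growth\\ of generic class-$2$-nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PG}{\mathfrak{P}_G}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\nl}{\triangleleft}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\maketitle

\begin{abstract}
Voll computed the local normal zeta functions of the class-$2$-nilpotent groups whose Pfaffian hypersurface is smooth and contains no lines. Smoothness requires an even number of generators and a centre of rank at most six. We extend his formula to generic groups with any number of generators and a centre of any rank. The zeta function is a finite sum of point counts of smooth projective incidence varieties, each multiplied by an explicit product of Igusa functions, and every summand satisfies the same functional equation. We also determine the degree of normal subgroup growth of generic groups and, for at least eight generators, their degree of subgroup growth. This includes the free class-$2$-nilpotent groups.
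\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated, torsion-free nilpotent group. Grunewald, Segal and Smith~\cite{GSS} encoded the numbers $a_n^{\leq}(G)$ and $a_n^{\nl}(G)$ of its subgroups and normal subgroups of index~$n$ in the Dirichlet series
$$\zeta_G^*(s)=\sum_{n\geq1}a_n^*(G)n^{-s}=\prod_{p\text{ prime}}\zeta^*_{G,p}(s),\qquad *\in\{\leq,\nl\}.$$
The local factor $\zeta^*_{G,p}(s)$ counts subgroups of $p$-power index, and they proved that it is rational in~$p^{-s}$. Du Sautoy and Grunewald~\cite{duSG} showed that its variation with $p$ is governed by the numbers of $\Fp$-points of certain varieties. They also showed that the abscissa of convergence $\alpha_G^*$ of $\zeta_G^*(s)$ is rational, and that
\begin{equation}\label{asymptotics}
\sum_{n\leq x}a_n^*(G)\sim c\,x^{\alpha_G^*}(\log x)^{b_G^*-1},\qquad c>0,
\end{equation}
where $b_G^*$ is the order of the pole at $\alpha_G^*$. The varieties and the exponents come from a resolution of singularities, and it is an open problem to describe them in terms of~$G$; cf.~\cite{Sulca}. Elliptic curves occur already in class two~\cite{duS}.

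For a group of class two, write $d$ and $d'$ for the ranks of $G/Z(G)$ and $Z(G)$. The commutator map is given by an alternating $d\times d$ matrix of linear forms in $d'$ variables. If its Pfaffian is non-zero, it defines a hypersurface $\PG\subset\PP^{d'-1}$. Our starting point is the following result.

\begin{theorem}[Voll {\cite[Theorem 3]{Voll05}}]\label{thm-voll}
Suppose that the Pfaffian is irreducible and that $\PG$ is smooth and without lines. There are explicit rational functions $W_0,W_1$ such that, at the primes of good reduction,
$$\zeta^\nl_{G,p}(s)=W_0(p,p^{-s})+|\PG(\Fp)|\,W_1(p,p^{-s}).$$
\end{theorem}

For absolutely irreducible $\PG$, Voll deduced the functional equation
\begin{equation}\label{funeq}
\zeta^\nl_{G,p}(s)|_{p\to p^{-1}}=(-1)^{d+d'}p^{\binom{d+d'}{2}-(2d+d')s}\,\zeta^\nl_{G,p}(s).
\end{equation}
He later proved~\eqref{funeq} for all groups of class two and almost all primes~\cite{Voll10}. That proof uses principalization of ideals, and does not give a closed formula. Paajanen's preprint~\cite{Paa08} gives a formula for smooth Pfaffians which may contain lines. Explicit results are also known for $d'=2$~\cite{Voll04}, for some singular Pfaffian curves~\cite{VollSing}, for the free class-$2$-nilpotent groups $F_{2,d}$~\cite{VollFree}, and for several other families in which the count reduces to combinatorics~\cite{SV,CSV}.

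For most pairs $(d,d')$ none of these formulae applies to a typical group. If $d$ is odd, the Pfaffian is zero. If $d$ is even and $d'\geq7$, then $\PG$ is never smooth, because the alternating forms of corank at least four have codimension six. In this paper we replace the Pfaffian by incidence varieties which are smooth for generic groups whatever the values of $d$ and~$d'$.

\section{Statement of results}

Throughout, $G$ is finitely generated, torsion-free and nilpotent of class two. We put $V=G/Z(G)\cong\Z^d$ and $V'=Z(G)\cong\Z^{d'}$, and write $\beta:\bigwedge^2V\to V'$ for the commutator map. For $\varphi$ in the dual $(V')^\vee$, let $M(\varphi)=\varphi\circ\beta$. We make the following assumption, which is slightly weaker than that of~\cite{Voll05}.

\begin{assumption}\label{assumption}
The derived group has finite index in $Z(G)$.
\end{assumption}

Thus $\beta$ is surjective over $\Q$, its radical is zero, and $1\leq d'\leq\binom d2$.

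Write $[n]=\{1,\dots,n\}$. A \emph{staircase} is a pair of sets
$$I=\{i_1<\dots<i_l\}\subseteq[d'],\qquad J=\{j_1>\dots>j_l\}\subseteq[d]$$
of the same size $l\geq0$. We always set $(i_0,j_0)=(0,d)$ and $(i_{l+1},j_{l+1})=(d',0)$. Staircases correspond bijectively to Young diagrams in $[d']\times[d]$, via
$$D(I,J)=\bigcup_{u=1}^l\,[i_u]\times[j_u].$$
Let $\cF_I$ be the $\Z$-scheme of flags $U_1\subset\dots\subset U_l$ in $(V')^\vee$ with $U_u$ of rank $i_u$. Let $\cF_J$ be that of flags $K_1\supset\dots\supset K_l$ in $V$ with $K_u$ of rank $j_u$. Our incidence varieties are the closed subschemes
$$\cY_{I,J}=\{(U_\bullet,K_\bullet)\in\cF_I\times\cF_J\mid M(U_u)(K_u,V)=0\text{ for all }u\in[l]\}.$$
For $l=0$ this is $\operatorname{Spec}\Z$. For $l=1$ we write $\cY_{i,j}$. It parametrizes $i$-dimensional spaces of forms together with a $j$-dimensional subspace of their common radical. Dimensions are always relative to the base.

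Given integers $c_{ka}$, for $(k,a)\in[d']\times[d]$, which we call \emph{weights}, put
$$c(I,J)=\sum_{(k,a)\in D(I,J)}c_{ka},\qquad \delta(I,J)=\dim\cF_I+\dim\cF_J-c(I,J).$$
The \emph{standard weights} are $c_{ka}=d-a$. For these, $c(I,J)$ is the number of local equations of $\cY_{I,J}$, so $\delta(I,J)$ is its expected dimension.

\begin{definition}
The group $G$ is \emph{regular at $p$}, with weights $(c_{ka})$, if over $\Zp$ every $\cY_{I,J}$ is empty or smooth of pure dimension $\delta(I,J)$.
\end{definition}

For $S\subseteq[n-1]$, let $\binom nS_q$ be the polynomial counting the flags in $\mathbb F_q^n$ with set of dimensions~$S$. We use the Igusa functions
$$F_n(z_1,\dots,z_{n-1})=\sum_{S\subseteq[n-1]}\binom nS_{p^{-1}}\prod_{k\in S}\frac{z_k}{1-z_k},\qquad F_1=1,$$
and, for $0\leq i\leq d'$ and $0\leq j\leq d$, the monomials
$$X_{i,j}=p^{\,i(d+d'-i)+j(d-j)-e(i,j)-(d+i-j)s},\qquad e(i,j)=\sum_{k\leq i,\ a\leq j}c_{ka}.$$
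Our main result consists of the next two theorems.

\begin{theorem}\label{thm-main}
If $G$ is regular at $p$, then
\begin{equation}\label{main}
\zeta^\nl_{G,p}(s)=\sum_{(I,J)}|\cY_{I,J}(\Fp)|\;W_{I,J}(p,p^{-s}),
\end{equation}
where the sum is over the staircases with $I\subseteq[d'-1]$ and $J\subseteq[d-1]$, and
\begin{multline*}
W_{I,J}=\frac{p^{-\delta(I,J)}}{1-X_{d',0}}\;\prod_{u=1}^l\frac{X_{i_u,j_u}}{1-X_{i_u,j_u}}\\
\times\prod_{u=0}^l\frac{F_{i_{u+1}-i_u}\bigl((X_{k,j_{u+1}})_{i_u<k<i_{u+1}}\bigr)\;F_{j_u-j_{u+1}}\bigl((X_{i_u,a})_{j_{u+1}<a<j_u}\bigr)}{1-X_{i_u,j_{u+1}}}.
\end{multline*}
\end{theorem}

\begin{corollary}\label{cor-funeq}
Every summand of~\eqref{main} satisfies the functional equation~\eqref{funeq}. In particular, \eqref{funeq} holds at every prime at which $G$ is regular.
\end{corollary}

As in~\cite{Voll05}, the operation $p\to p^{-1}$ inverts $p$ and the Frobenius eigenvalues which make up the point counts.

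Generic groups satisfy a stronger condition, which also controls their non-normal subgroups. Let $\cF$ be the product of the schemes of complete flags in $(V')^\vee$ and in $V$. Locally on $\cF$ choose bases $(\varphi_k)$ and $(v_a)$ whose initial segments span the members of the two flags, and put
$$m_\tau=M(\varphi_k)(v_a,v_b),\qquad \tau=(k,a,b)\in\cT:=\{(k,a,b)\mid k\in[d'],\ 1\leq a<b\leq d\}.$$
A \emph{shape} is a lower set $\sigma\subseteq\cT$ for the componentwise order. Triangular changes of bases preserve the span of the $m_\tau$ with $\tau\in\sigma$. These functions therefore define a closed subscheme $\cX_\sigma\subseteq\cF$.

\begin{definition}
The group $G$ is \emph{transversal} if over $\Q$ every $\cX_\sigma$ is empty or smooth of pure codimension $|\sigma|$. It is \emph{transversal at $p$} if the same holds over $\Zp$.
\end{definition}

\begin{theorem}\label{thm-generic}
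For all $d$ and $d'$ there is a non-zero integer polynomial $\Delta$ in the coefficients of $\beta$ with the following property. If $p\nmid\Delta(\beta)$, then $G$ is transversal at $p$, and regular at $p$ with the standard weights.
\end{theorem}

Hence~\eqref{main} gives almost all local normal zeta functions of a generic group, for every pair $(d,d')$. Theorem~\ref{thm-main} also covers all the groups whose zeta functions are computed in~\cite{Voll05} and~\cite{VollFree}.

\begin{proposition}\label{prop-examples}
\begin{enumerate}
\item[(a)] Let $d\geq4$ and let $\PG$ be a smooth hypersurface over $\Zp$. Suppose that over $\Zp$ each $\cY_{i,1}$, $i\geq2$, is empty or smooth of pure dimension. Then $G$ is regular at $p$. If $\cY_{2,1}$ is empty over $\Zp$, for instance if $\PG$ has no lines over $\overline{\Fp}$, the weights may be taken standard.
\item[(b)] The groups $F_{2,d}$ are transversal, and regular at all primes with the standard weights.
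\item[(c)] Grenham's groups, with $d'=d-1$ and non-trivial commutators $[x_k,x_d]=y_k$ for $k\in[d-1]$, are regular at all primes.
\end{enumerate}
\end{proposition}

When $d$ is large compared with $d'$, only the distribution of ranks matters. Let $n_m(p)$ be the number of points of $\PP^{d'-1}(\Fp)$ at which $M$ has corank~$m$.

\begin{corollary}\label{cor-ranks}
Let $d'\geq2$ and let $G$ be regular at $p$ with the standard weights. Suppose that $\cY_{2,1}$ is empty over $\Zp$, which is automatic if $d\geq2d'-2$. Then
$$\zeta^\nl_{G,p}(s)=\frac{\zeta_{\Zp^d}(s)}{1-X_{d',0}}\left(F_{d'}\bigl((X_{k,0})_{0<k<d'}\bigr)+\frac{F_{d'-1}\bigl((X_{k,0})_{1<k<d'}\bigr)}{p^{d'-1}(1-X_{1,0})}\sum_{m\geq1}n_m(p)R_m\right),$$
where $\zeta_{\Zp^d}(s)=\prod_{a=0}^{d-1}(1-p^{a-s})^{-1}$ and
$$R_m=\sum_{j=1}^m\binom mj_p\,p^{\binom j2}\frac{X_{1,j}}{1-X_{1,j}}\,F_j\bigl((X_{1,a})_{0<a<j}\bigr)\prod_{a=0}^{j-1}(1-p^{a-s}).$$
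In particular $R_2=(pX_{1,2}-X_{1,0})/(1-X_{1,2})$.
\end{corollary}

For a smooth Pfaffian only $m=2$ occurs, and we obtain exactly Voll's functions $W_0$ and $W_1$.

As a second application of the method we determine the exponents in~\eqref{asymptotics}. Put
$$\alpha^\nl=\max_{i\in[d']}\left\{d,\ \frac{i(d+d'-i)+1}{d+i}\right\},\qquad
\alpha^\leq=\max_{i\in[d']}\left\{d,\ \frac{2i(d+d'-i)+1}{d+2i}\right\}.$$
Let $r^*\in\{0,1,2\}$ be the number of $i$ for which the fraction equals $\alpha^*$. Let $\epsilon^*$ be $1$ if $\alpha^*=d$ and $0$ otherwise. Put
$$b^\nl=\epsilon^\nl+r^\nl,\qquad b^\leq=\epsilon^\leq+\binom{r^\leq+1}{2}.$$

\begin{theorem}\label{thm-growth}
Let $G$ be transversal. Then $\alpha_G^\nl=\alpha^\nl$ and $b_G^\nl=b^\nl$. If $d\geq8$, then also $\alpha_G^\leq=\alpha^\leq$ and $b_G^\leq=b^\leq$. In particular,
$$\alpha^\leq_{F_{2,d}}=\max_{1\leq i\leq\binom d2}\frac{i(d^2+d-2i)+1}{d+2i}\qquad\text{for }d\geq8.$$
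\end{theorem}

The inequality $\alpha_G^\nl\geq\alpha^\nl$ is due to Paajanen~\cite{Paa07}. Equality was obtained for $F_{2,d}$ in~\cite{VollFree} and for generic smooth Pfaffians in~\cite{Paa08}. Theorem~\ref{thm-growth} shows that her bound is attained generically for all $(d,d')$. For subgroups, Shen and Voll~\cite{ShV} treat the case $d'=1$. Siconolfi, Vantomme and Voll~\cite{SVV} give a procedure for computing the local subgroup zeta functions of $F_{2,d}$, and carry it out for $d\leq4$. We know of no earlier formula for $\alpha^\leq_{F_{2,d}}$ for large~$d$.

Some restriction on $d$ is needed in the subgroup case. The group $F_{2,3}$ has more than $p^6$ subgroups of index $p^2$, so its abscissa is at least $7/2$, whereas $\alpha^\leq=3$. We do not claim that the bound $8$ is optimal. Nor does Theorem~\ref{thm-main} apply to groups with singular incidence schemes, even if their Pfaffian is smooth as in~\cite{Paa08}.

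The proofs count pairs of lattices, one in $V$ and one in $V'$. In~\cite{Voll05,Paa08} the first lattice is summed out at the start, which leads to the singular degeneracy loci of~$M$. We keep both, and the conditions on them become congruences along a nested sequence of smooth schemes. The reduction to pairs of lattices is from~\cite{GSS}. Sorting such pairs by the interleaving of two partitions, so as to obtain products of Igusa functions, is an idea of~\cite{VollFree,SV,CSV}. Lee, Maglione and Voll~\cite{LMV} have recently expressed zeta functions of certain representations of forest quivers through smooth quiver Grassmannians, which in their case are towers of Grassmann bundles. Our hypotheses play the role that Newton non-degeneracy plays in~\cite{DH,Ros}. The functional equation rests on the following result, which goes back to Igusa~\cite{Igusa}.

\begin{theorem}[{\cite[Theorem 4]{Voll05}}]\label{thm-igusa}
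Inverting $p$ and all the $z_k$ multiplies $F_n(z_1,\dots,z_{n-1})$ by $(-1)^{n-1}p^{\binom n2}$.
\end{theorem}

Section~\ref{sec-flags} expresses numbers of subgroups as volumes in $\cF(\Zp)$. The results stated above are proved in Section~\ref{sec-proofs}.

\section{Pairs of flags and pairs of lattices}\label{sec-flags}

Fix a prime $p$. A subgroup $H\leq G$ of $p$-power index determines lattices $\Lambda=HZ(G)/Z(G)\leq V$ and $\Lambda'=H\cap Z(G)\leq V'$ of $p$-power index, and $|G:H|=|V:\Lambda||V':\Lambda'|$. We identify such lattices with their $p$-adic completions. Call $(\Lambda,\Lambda')$ \emph{$\leq$-admissible} if $\beta(\Lambda,\Lambda)\subseteq\Lambda'$, and \emph{$\nl$-admissible} if $\beta(\Lambda,V)\subseteq\Lambda'$.

\begin{lemma}[cf.\ {\cite[Lemma 6.1]{GSS}}]\label{lem-gss}
The number of subgroups, respectively normal subgroups, giving rise to $(\Lambda,\Lambda')$ is $|V':\Lambda'|^d$ if the pair is $\leq$-admissible, respectively $\nl$-admissible, and is zero otherwise.
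\end{lemma}

\begin{proof}
The condition $\beta(\Lambda,\Lambda)\subseteq\Lambda'$ is necessary, as $[H,H]\leq H\cap Z(G)$. If it holds, the preimage of $\Lambda$ in $G/\Lambda'$ is an abelian extension of $\Lambda\cong\Z^d$ by $V'/\Lambda'$. The subgroups $H$ correspond to its $|V':\Lambda'|^d$ splittings. Finally, $H$ is normal if and only if $[H,G]\leq H\cap Z(G)$.
\end{proof}

A \emph{type} is a pair $(\lambda,\mu)$ of integer sequences
$$0\leq\lambda_1\leq\dots\leq\lambda_d,\qquad \mu_1\geq\dots\geq\mu_{d'}\geq0.$$
A pair of lattices has this type if $\Lambda$ has elementary divisors $p^{\lambda_a}$ and $\Lambda'$ has elementary divisors $p^{\mu_k}$. Let $a_p^*(\lambda,\mu)$ be the number of (normal) subgroups of this type, and put $N=\sum_a\lambda_a+\sum_k\mu_k$. Then
$$\zeta^*_{G,p}(s)=\sum_{(\lambda,\mu)}a_p^*(\lambda,\mu)\,p^{-Ns}.$$
For $n\geq1$ set
$$i(n)=|\{k\mid\mu_k\geq n\}|,\qquad j(n)=|\{a\mid\lambda_a<n\}|.$$
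In this way types correspond bijectively to the sequences $(i(n),j(n))_{n\geq1}$ of lattice points of $[0,d']\times[0,d]$ in which $i$ weakly decreases, $j$ weakly increases, and almost all terms are $(0,d)$.

Let $S_\lambda=\{a\in[d-1]\mid\lambda_a\neq\lambda_{a+1}\}$, and define $S_\mu\subseteq[d'-1]$ likewise. Put
\begin{align*}
\gamma(\lambda,\mu)&=\binom d{S_\lambda}_{p^{-1}}\binom{d'}{S_\mu}_{p^{-1}},\\
E_0(\lambda,\mu)&=\sum_{n\geq1}\Bigl(i(n)\bigl(d+d'-i(n)\bigr)+j(n)\bigl(d-j(n)\bigr)\Bigr).
\end{align*}
There are $\binom d{S_\lambda}_{p^{-1}}p^{\sum_nj(n)(d-j(n))}$ lattices with elementary divisors $p^{\lambda_a}$, and similarly for $\mu$; see~\cite[Lemma 2]{Voll05}. So the number of all pairs of type $(\lambda,\mu)$, multiplied by $|V':\Lambda'|^d$, is $\gamma(\lambda,\mu)p^{E_0(\lambda,\mu)}$.

Give $\cF(\Zp)$ the probability measure which is uniform on each $\cF(\Z/p^m)$. A point $x\in\cF(\Zp)$ with adapted bases $(\varphi_k)$, $(v_a)$ determines the pair
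$$\Lambda=\bigoplus_a p^{\lambda_a}\Zp v_a,\qquad \Lambda'=\{w\mid\varphi_k(w)\in p^{\mu_k}\Zp\text{ for all }k\}.$$
By the monotonicity of $\lambda$ and $\mu$, this pair depends only on $x$. The resulting map onto the pairs of type $(\lambda,\mu)$ is equivariant for the transitive actions of $\mathrm{GL}_d(\Zp)\times\mathrm{GL}_{d'}(\Zp)$, so its fibres have equal volume.

The pair is $*$-admissible if and only if $\operatorname{ord}_p m_\tau(x)\geq h^*(\tau)$ for all $\tau\in\cT$, where
$$h^\nl(k,a,b)=\mu_k-\lambda_a,\qquad h^\leq(k,a,b)=\mu_k-\lambda_a-\lambda_b.$$
Both functions are order-reversing. Hence the sets $\sigma_m=\{\tau\mid h^*(\tau)\geq m\}$ are shapes, $\cX_{\sigma_1}\subseteq\cX_{\sigma_2}\subseteq\cdots$, and $\cX_{\sigma_m}=\cF$ for large $m$. By Lemma~\ref{lem-gss},
\begin{equation}\label{volume}
a_p^*(\lambda,\mu)=\gamma(\lambda,\mu)\,p^{E_0(\lambda,\mu)}\vol(\Omega),
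\end{equation}
where
$$\Omega=\{x\in\cF(\Zp)\mid x\bmod p^m\in\cX_{\sigma_m}(\Z/p^m)\text{ for all }m\geq1\}.$$

\begin{lemma}\label{lem-hensel}
If over $\Zp$ each $\cX_{\sigma_m}$ is empty or smooth of pure codimension $c_m$, then
$$\vol(\Omega)=\frac{|\cX_{\sigma_1}(\Fp)|}{|\cF(\Fp)|}\;p^{-\sum_{m\geq2}c_m}.$$
\end{lemma}

\begin{proof}
Let $m\geq2$. A point of $\cF(\Z/p^{m-1})$ satisfying the first $m-1$ conditions lies on $\cX_{\sigma_{m-1}}$, hence on $\cX_{\sigma_m}$. By Hensel's lemma, exactly $p^{\dim\cF-c_m}$ of its $p^{\dim\cF}$ lifts to $\cF(\Z/p^m)$ lie on $\cX_{\sigma_m}$.
\end{proof}

Finally, a staircase defines the shape $\sigma(I,J)=\{(k,a,b)\in\cT\mid(k,a)\in D(I,J)\}$, of size $\sum_{(k,a)\in D(I,J)}(d-a)$. As $\beta$ is alternating,
\begin{equation}\label{pullback}
\cX_{\sigma(I,J)}\text{ is the preimage of }\cY_{I,J}\text{ under the flag bundle }\cF\to\cF_I\times\cF_J.
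\end{equation}
In particular, transversality at $p$ implies regularity at $p$ with the standard weights.

\section{Proofs}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-main}}

For a type $(\lambda,\mu)$ consider the Young diagrams $D_m=\{(k,a)\mid\mu_k-\lambda_a\geq m\}$. For $*=\nl$, the shape $\sigma_m$ is the one defined by the staircase of $D_m$. Write $D_1=D(I,J)$.

If $d'\in I$ or $d\in J$, then $\cY_{I,J}$ is empty in characteristic zero, because there $\beta$ has zero radical and is surjective. A smooth $\Zp$-scheme with empty generic fibre is empty, so such types contribute nothing. From now on $I\subseteq[d'-1]$ and $J\subseteq[d-1]$.

\subsubsection{The contribution of one type}

By~\eqref{pullback}, Lemma~\ref{lem-hensel} applies with $c_m=\sum_{D_m}c_{ka}$. Write $x_+=\max\{x,0\}$. The number of $n\geq1$ with $k\leq i(n)$ and $a\leq j(n)$ is $(\mu_k-\lambda_a)_+$. Hence
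$$\sum_{m\geq1}c_m=\sum_{k,a}c_{ka}(\mu_k-\lambda_a)_+=\sum_{n\geq1}e(i(n),j(n)).$$
Also $c_1=c(I,J)$ and
$$\frac{|\cX_{\sigma_1}(\Fp)|}{|\cF(\Fp)|}=\frac{|\cY_{I,J}(\Fp)|}{p^{\dim\cF_I+\dim\cF_J}\binom{d'}I_{p^{-1}}\binom dJ_{p^{-1}}}.$$
Substituting in~\eqref{volume}, and noting that $X_{0,d}=1$, we get
\begin{equation}\label{onetype}
a_p^\nl(\lambda,\mu)\,p^{-Ns}=\frac{|\cY_{I,J}(\Fp)|}{p^{\delta(I,J)}}\cdot\frac{\binom{d'}{S_\mu}_{p^{-1}}}{\binom{d'}I_{p^{-1}}}\cdot\frac{\binom d{S_\lambda}_{p^{-1}}}{\binom dJ_{p^{-1}}}\cdot\prod_{n\geq1}X_{i(n),j(n)}.
\end{equation}

\subsubsection{The sum over types}

Fix $(I,J)$. We have $D_1=\bigcup_n[i(n)]\times[j(n)]$. So $D_1=D(I,J)$ if and only if each corner $(i_u,j_u)$, $u\in[l]$, occurs in the sequence $(i(n),j(n))$, and all the rectangles $[i(n)]\times[j(n)]$ lie in $D(I,J)$.

If the corners occur, monotonicity places every term of the sequence in one of the boxes
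$$i_u\leq i\leq i_{u+1},\quad j_{u+1}\leq j\leq j_u\qquad(0\leq u\leq l).$$
For a point of this box, $[i]\times[j]\subseteq D(I,J)$ if and only if $i=i_u$ or $j=j_{u+1}$. These points form the monotone lattice path
$$(d',0)\to(i_l,0)\to(i_l,j_l)\to(i_{l-1},j_l)\to\dots\to(i_1,j_1)\to(0,j_1)\to(0,d).$$
Thus a type with $D_1=D(I,J)$ is the same as a choice of a multiplicity $r_P\geq0$ for each lattice point $P\neq(0,d)$ of the path, subject only to $r_P\geq1$ at the $l$ corners. The last product in~\eqref{onetype} is $\prod_PX_P^{r_P}$.

An element of $[d'-1]$ lies in $S_\mu$ if and only if it is one of the $i(n)$. So $S_\mu$ is the union of $I$ and the sets
$$S_u=\{k\mid i_u<k<i_{u+1},\ r_{(k,j_{u+1})}>0\},\qquad0\leq u\leq l.$$
Refining a flag step by step gives
$$\binom{d'}{S_\mu}_{p^{-1}}=\binom{d'}I_{p^{-1}}\prod_{u=0}^l\binom{i_{u+1}-i_u}{S_u-i_u}_{p^{-1}}.$$
The same holds for $S_\lambda$, with $J$ and the points $(i_u,a)$, $j_{u+1}<a<j_u$.

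The sum of~\eqref{onetype} over all multiplicities therefore factorizes. The interior points of each straight segment of the path give one of the Igusa functions in $W_{I,J}$. Each corner $P=(i_u,j_u)$ gives $X_P/(1-X_P)$. Each of the remaining points, $P=(d',0)$ and $P=(i_u,j_{u+1})$, gives $1/(1-X_P)$. The total is $|\cY_{I,J}(\Fp)|W_{I,J}$.\qed

\subsection{Proof of Corollaries~\ref{cor-funeq} and~\ref{cor-ranks}}

Consider a summand of~\eqref{main} with $\cY_{I,J}$ non-empty, and write $\delta=\delta(I,J)$. The reduction of $\cY_{I,J}$ is smooth and projective of pure dimension $\delta$. By Poincar\'e duality, inversion multiplies $|\cY_{I,J}(\Fp)|$ by $p^{-\delta}$, and so it multiplies $p^{-\delta}|\cY_{I,J}(\Fp)|$ by $p^\delta$.

We have $\sum_u\binom{i_{u+1}-i_u}2=\binom{d'}2-\dim\cF_I$, and similarly for $J$. By Theorem~\ref{thm-igusa}, the product of the Igusa functions is multiplied by
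$$(-1)^{d+d'-2(l+1)}\,p^{\binom d2+\binom{d'}2-\dim\cF_I-\dim\cF_J}.$$
The product of the other $2l+2$ factors is multiplied by
$$X_{d',0}\,\frac{\prod_{u=0}^lX_{i_u,j_{u+1}}}{\prod_{u=1}^lX_{i_u,j_u}}=X_{d',0}\,X_{0,0}\,p^{c(I,J)}=p^{dd'+c(I,J)-(2d+d')s}.$$
Here the quotient telescopes, because $p^{e(i,j)}X_{i,j}$ is a function of $i$ times a function of $j$, and $c(I,J)=\sum_{u=1}^l\bigl(e(i_u,j_u)-e(i_u,j_{u+1})\bigr)$. The product of the three multipliers is the factor in~\eqref{funeq}. This proves Corollary~\ref{cor-funeq}.

For the standard weights,
$$\delta(\{2\},\{1\})=2d'-3-d,\qquad\delta(\{1\},\{j\})=d'-1-\binom j2.$$
So regularity forces $\cY_{2,1}$ to be empty if $d\geq2d'-2$. If it is empty, only the empty staircase and the staircases $(\{1\},\{j\})$ contribute to~\eqref{main}. We have $|\cY_{1,j}(\Fp)|=\sum_m\binom mj_pn_m(p)$. Counting the lattices in $\Zp^{d-j}$ by their elementary divisors gives
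$$\frac{F_{d-j}\bigl((X_{0,a})_{j<a<d}\bigr)}{1-X_{0,j}}=\zeta_{\Zp^{d-j}}(s-j)=\zeta_{\Zp^d}(s)\prod_{a=0}^{j-1}(1-p^{a-s}).$$
The formula of Corollary~\ref{cor-ranks} follows. To compute $R_2$, put $t=p^{-s}$ and $z=X_{1,2}$. Then $X_{1,1}=ptz$ and $X_{1,0}=pt^2z$, and
$$R_2=\frac{pz(1-t)\bigl((p+1)t(1-z)+(1-pt)(1+tz)\bigr)}{(1-ptz)(1-z)}=\frac{pz(1-t^2)}{1-z},$$
since the long bracket equals $(1+t)(1-ptz)$.\qed

\subsection{Proof of Theorem~\ref{thm-generic} and Proposition~\ref{prop-examples}}

We use a standard argument of Bertini type. Let $\cA$ be the affine space over $\Z$ of all maps $\beta$, and let $\widetilde\cX_\sigma\subseteq\cA\times\cF$ be the universal family of the schemes $\cX_\sigma$. For fixed bases, the $m_\tau$ are linear coordinates on $\cA$. So $\widetilde\cX_\sigma$ is a vector bundle over $\cF$. It is thus smooth and irreducible, of codimension $|\sigma|$ in $\cA\times\cF$.

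Let $\Sigma_\sigma\subseteq\widetilde\cX_\sigma$ be the closed set on which the differentials along $\cF$ of the $m_\tau$, $\tau\in\sigma$, are dependent. By generic smoothness in characteristic zero \cite[III.10.7]{Har}, the generic fibre of $\widetilde\cX_\sigma\to\cA$ is empty or smooth of codimension $|\sigma|$. It therefore misses $\Sigma_\sigma$. As $\cF$ is proper, the image of $\Sigma_\sigma$ is a proper closed subset of $\cA$. Choose a non-zero integer polynomial $\Delta$ vanishing on these images for all $\sigma$.

If $p\nmid\Delta(\beta)$, the Jacobian criterion shows that $G$ is transversal at $p$. Regularity follows from~\eqref{pullback}. This proves Theorem~\ref{thm-generic}. We turn to Proposition~\ref{prop-examples}.

\medskip
(a) The differential of the Pfaffian vanishes at forms of corank at least four. So $M$ has corank at most two at every geometric point of $\PP^{d'-1}_{\Zp}$, and $\cY_{1,3}$ is empty. So is $\cY_{2,2}$: a pencil of forms with a common two-dimensional radical $K$ has a member which degenerates on $V/K\neq0$. Thus only the diagrams $[i]\times\{1\}$ and $([i]\times\{1\})\cup\{(1,2)\}$ need attention.

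Over a local $\Zp$-algebra, for unimodular $\varphi$, the form $M(\varphi)$ is the orthogonal sum of a non-degenerate form and $\left(\begin{smallmatrix}0&f\\-f&0\end{smallmatrix}\right)$, where $f$ is a unit multiple of $\Pf M(\varphi)$. Its radical contains a unimodular vector if and only if $f=0$, and then the radical is a direct summand of rank two. It follows that
\begin{itemize}
\item $\cY_{1,2}\cong\PG$, of dimension $d'-2$;
\item $\cY_{1,1}$ is a $\PP^1$-bundle over $\PG$;
\item $\cY_{\{1,i\},\{2,1\}}$ is a $\PP^{i-1}$-bundle over $\cY_{i,1}$, for $i\geq2$.
\end{itemize}
All these schemes are smooth, $\cY_{1,1}$ has codimension $d-1$, and adding the cell $(1,2)$ always raises the codimension by $d-2$. So $G$ is regular with the following weights: $c_{i1}=\operatorname{codim}\cY_{i,1}-\operatorname{codim}\cY_{i-1,1}$ whenever $i\geq2$ and $\cY_{i,1}$ is non-empty, and all other weights standard.

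\medskip
(b) Here $(V')^\vee=\bigwedge^2V^\vee$. Given $K_\bullet$, the conditions on $U_\bullet$ read
$$U_{u-1}\subset U_u\subseteq{\textstyle\bigwedge^2}(V/K_u)^\vee.$$
The bundles on the right increase with $u$ and have corank $\sum_{a\leq j_u}(d-a)$. Choosing $U_1,U_2,\dots$ in turn shows that $\cY_{I,J}$ is empty or a tower of Grassmann bundles over $\cF_J$, of the expected dimension.

Transversality is invariant under $\mathrm{GL}(V'\otimes\Q)$, and the orbit of $\beta$ is Zariski dense in $\cA$. So $F_{2,d}$ is transversal by Theorem~\ref{thm-generic}.

\medskip
(c) Identify $V'$ with $V_0=\langle x_1,\dots,x_{d-1}\rangle\subset V$. Then $M(\varphi)=\varphi\wedge x_d^\vee$, and $\cY_{I,J}$ is defined by $K_1\subseteq V_0$ and $U_u\subseteq K_u^\perp$. As in (b), it is empty or a tower of Grassmann bundles, now of codimension $j_1+|D(I,J)|$. Take $c_{1a}=2$ and $c_{ka}=1$ for $k\geq2$.\qed

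\subsection{Proof of Theorem~\ref{thm-growth}}

Put
$$E^*(\lambda,\mu)=E_0(\lambda,\mu)-\sum_{\tau\in\cT}h^*(\tau)_+.$$
We first show that $p^{E^*}$ bounds the number of subgroups of each type up to a constant. Then we find the dominant types, and finally we pass to the Euler product.

\subsubsection{A bound at all primes}

\begin{lemma}\label{lem-bound}
If $G$ is transversal, there is a constant $C$ such that $a_p^*(\lambda,\mu)\leq Cp^{E^*(\lambda,\mu)}$ for all primes and all types.
\end{lemma}

\begin{proof}
As $\gamma(\lambda,\mu)\leq d!\,d'!$, it suffices by~\eqref{volume} to show that $\vol(\Omega)=O(p^{-\sum_\tau h^*(\tau)_+})$.

The group is transversal at almost all primes. At these, Lemma~\ref{lem-hensel} applies with $c_m=|\sigma_m|$. The claim follows because $|\cX_\sigma(\Fp)|=O(p^{\dim\cF-|\sigma|})$ for each of the finitely many shapes, and $\sum_{m\geq1}|\sigma_m|=\sum_\tau h^*(\tau)_+$.

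Now fix one of the remaining primes. By compactness it is enough to prove the bound near each point $x\in\cF(\Zp)$. Let $\sigma$ be the largest shape with $x\in\cX_\sigma(\Zp)$. Then $m_\tau(x)\neq0$ for every minimal element $\tau$ of $\cT\setminus\sigma$. Choose a compact open neighbourhood $O$ of $x$ on which these $m_\tau$ have valuation at most some integer $r\geq0$. By transversality we may also assume that the $m_\tau$, $\tau\in\sigma$, are part of a system of analytic coordinates on $O$.

If $\Omega$ meets $O$, then $h^*\leq r$ on the minimal elements of $\cT\setminus\sigma$, and hence on all of $\cT\setminus\sigma$. Therefore, with $C'$ depending only on $O$,
$$\vol(\Omega\cap O)\leq C'p^{-\sum_{\tau\in\sigma}h^*(\tau)_+}\leq C'p^{r|\cT|}\,p^{-\sum_{\tau\in\cT}h^*(\tau)_+}.\qedhere$$
\end{proof}

\subsubsection{The dominant types}

Write $\alpha=\alpha^*$ and $\theta=E^*-\alpha N$.

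\begin{lemma}\label{lem-opt}
Assume that $d\geq8$ if $*$ is $\leq$. Then $\theta\leq-1$ for every non-zero type. Equality holds for exactly $b^*$ types with $\lambda\neq0$, and for these $h^*\leq0$.
\end{lemma}

In both cases we put $A=d+d'-\alpha$ and $B=\binom d2$. Thus $A\leq d'\leq B$.

\begin{proof}[Proof for normal subgroups]
We have $\theta=\sum_n\psi(i(n),d-j(n))$, where
$$\psi(i,m)=i(A-B-i)+i\binom m2-m^2-m(\alpha-d).$$
Let $(i,m)\neq(0,0)$, with $0\leq i\leq d'$ and $0\leq m\leq d$.
\begin{itemize}
\item If $i=0$, then $\psi\leq-1$, with equality exactly when $m=1$ and $\alpha=d$.
\item If $i\geq1$ and $m=d$, then $\psi=i(d+d'-i)-\alpha(d+i)\leq-1$, with equality for exactly $r^\nl$ values of $i$.
\item If $i\in\{1,2\}$ and $m<d$, then $\psi\leq-1-m$.
\item If $i\geq3$, then $\psi$ is convex in $m$, with $\psi(i,0)\leq-9$ and $\psi(i,d)\leq-1$. So $\psi<-1$ for $m<d$.
\end{itemize}
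Hence $\theta\leq-1$, and equality requires $(i(n),j(n))=(0,d)$ for all $n\geq2$. For $\lambda\neq0$, the cases of equality are $\lambda=(0,\dots,0,1)$, $\mu=0$ if $\alpha=d$, and $\lambda=(1,\dots,1)$, $\mu=(1^i,0^{d'-i})$ for the $r^\nl$ values of $i$ above.
\end{proof}

\begin{proof}[Proof for subgroups]
Let $y(n)$ be the number of pairs $a<b$ with $\lambda_a+\lambda_b<n$. Then $\sum_\tau h^\leq(\tau)_+=\sum_ni(n)y(n)$, and $\sum_nj(n)(d-j(n))=\sum_{a<b}(\lambda_b-\lambda_a)$. So
\begin{equation}\label{theta}
\theta=\sum_{n\geq1}i(n)\bigl(A-i(n)-y(n)\bigr)-\sum_{a=1}^d(\alpha+d+1-2a)\lambda_a.
\end{equation}
We shall bound the first sum by a linear form in $\lambda$. Put
$$\Gamma=\frac{d\alpha-1}2,\qquad\kappa=\frac\Gamma B+\frac74.$$
The definition of $\alpha$ gives
\begin{equation}\label{Gamma}
i(A-i)\leq\Gamma\qquad\text{for }i=0,\dots,d',
\end{equation}
with equality for exactly $r^\leq$ values of $i$. Either $A=d'$ or equality holds for some $i\geq1$, so $A\geq1$.

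\smallskip\noindent\emph{Step 1: $A\leq\frac58B$ and $\kappa(A-1)\leq\Gamma$.}
Taking $i$ nearest to $A/2$ in~\eqref{Gamma} gives $A^2-1\leq4\Gamma$. Hence
$$A^2\leq2d\alpha\leq2d(d+B-A),$$
that is, $(A+d)^2\leq d^2(d+2)$. So $A/B\leq2(\sqrt{d+2}-1)/(d-1)$. This function decreases with $d$ and is less than $5/8$ at $d=8$.

It remains to show that
$$\frac{\kappa(A-1)}{\Gamma}=\frac{A-1}B+\frac{7(A-1)}{4\Gamma}\leq1.$$
We have $B\geq28$ and $\Gamma\geq63/2$. For $A\leq11$ the sum is thus at most $\frac5{14}+\frac59<1$. In general its second term is at most $7/(A+1)$. For $11\leq A\leq18$ the sum is at most the convex function $\frac{A-1}{28}+\frac7{A+1}$, whose values at the endpoints are $\frac{79}{84}$ and $\frac{519}{532}$. For $A\geq18$ it is at most $\frac58+\frac7{19}<1$.

\smallskip\noindent\emph{Step 2: for $i\in\{0,\dots,d'\}$ and $y\geq0$,}
\begin{equation}\label{level}
i(A-i-y)\leq(\Gamma-\kappa y)_+.
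\end{equation}
If $i=0$ or $y\geq A-1$, the left side is at most zero. Otherwise compare the affine functions $i(A-i-y)$ and $\Gamma-\kappa y$ at $y=0$, using~\eqref{Gamma}, and at $y=A-1$, using Step~1.

\smallskip\noindent\emph{Step 3: a weighting of the complete graph on $[d]$.}
Let $g=\lfloor d/2\rfloor\geq4$. For $a<b$ put
$$x_{ab}=\frac{\alpha-d}{d-1}+2\cdot\mathbf 1_{a+b\leq d}+\frac{2}{g-1}\mathbf 1_{b\leq g}+\frac1{d-2}\mathbf 1_{b<d}.$$
Sum over the edges at a vertex $a$. The first term contributes $\alpha-d$. The second and third together contribute $2(d-a)$. The fourth contributes $1$ if $a<d$ and $0$ if $a=d$. Hence
\begin{equation}\label{degrees}
\sum_{a<b}x_{ab}(\lambda_a+\lambda_b)=\sum_{a=1}^d(\alpha+d+1-2a)\lambda_a-\lambda_d,\qquad\sum_{a<b}x_{ab}=\Gamma.
\end{equation}
Since $\frac{\alpha-d}{d-1}=\frac\Gamma B-1-\frac1d$, we also have
$$0\leq x_{ab}\leq\frac\Gamma B+1+\frac2{g-1}+\frac2{d(d-2)}\leq\frac\Gamma B+\frac{41}{24}<\kappa.$$

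\smallskip\noindent\emph{Step 4: the inequality.}
Let $\xi(n)$ be the sum of the $x_{ab}$ with $\lambda_a+\lambda_b\geq n$. Then $\xi(n)\geq0$ and $\xi(n)\geq\Gamma-\kappa y(n)$, the latter strictly if $y(n)>0$. By~\eqref{level},
\begin{equation}\label{level2}
i(n)\bigl(A-i(n)-y(n)\bigr)\leq\xi(n),
\end{equation}
and equality requires $y(n)=0$ or $\xi(n)=0$. Now $\sum_n\xi(n)=\sum_{a<b}x_{ab}(\lambda_a+\lambda_b)$. So~\eqref{theta} and~\eqref{degrees} give $\theta\leq-\lambda_d$, which settles the case $\lambda\neq0$. If $\lambda=0$, then $y(n)=B\geq A$ for all $n$, and $\theta\leq-\sum_ni(n)^2\leq-1$.

\smallskip\noindent\emph{Step 5: the cases of equality.}
Let $\lambda\neq0$. Then $\theta=-1$ if and only if $\lambda=(0^j,1^{d-j})$ for some $j<d$ and~\eqref{level2} is an equality for all $n$.

If $j=0$, this means that $i(1)\geq i(2)$ both give equality in~\eqref{Gamma} and that $i(3)=0$. There are $\binom{r^\leq+1}2$ such types.

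If $j\geq1$, then $y(2)>0$, so $\xi(2)=0$. As $x_{ab}>0$ for $b<d$, this forces $j\geq d-2$. Then $y(1)>0$, so $\xi(1)=0$, which forces $j=d-1$ and $\alpha=d$. Now $y(n)\geq\binom{d-1}2\geq\frac58B\geq A$ for all $n$, so equality holds exactly for $\mu=0$.

In all these cases $h^\leq\leq0$.
\end{proof}

\subsubsection{The Euler product}

Call the $b^*$ types of Lemma~\ref{lem-opt} \emph{dominant}, and note that $b^*\geq1$. For a dominant type $\Omega=\cF(\Zp)$, so $a_p^*(\lambda,\mu)=p^{E^*}(1+O(p^{-1}))$ by~\eqref{volume}. Non-zero types with $\lambda=0$ occur only at the finitely many primes dividing $|Z(G):[G,G]|$.

On the cone of real types, $\theta$ is linear on each cone of a finite rational fan. It is negative on the integral generators of the rays, so $\theta\leq-\varepsilon N$ for some $\varepsilon>0$. As $\alpha$ is rational, there is also $\varepsilon'>0$ such that, for integral types, $\theta<-1$ implies $\theta\leq-1-\varepsilon'$. A convex combination of these two bounds shows that, for small enough $\eta>0$,
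$$\theta\leq-1-2\eta N\quad\text{whenever }\theta<-1.$$
We may assume that $\eta<\varepsilon$ and that $\eta N\leq1/4$ for all dominant types.

By Lemma~\ref{lem-bound}, every local factor converges for $\operatorname{Re}s\geq\alpha-\eta$. Uniformly in this half-plane, and for almost all $p$,
$$\zeta^*_{G,p}(s)=1+\sum_{\text{dominant}}p^{E^*-Ns}+O(p^{-1-\eta}),$$
where each term of the sum has absolute value at most $p^{-3/4}$. Therefore the product
$$P(s)=\prod_p\Bigl(\zeta^*_{G,p}(s)\prod_{\text{dominant}}(1-p^{E^*-Ns})\Bigr)$$
converges absolutely for $\operatorname{Re}s>\alpha-\eta$. It is holomorphic there, and $P(\alpha)>0$. We obtain
$$\zeta_G^*(s)=P(s)\prod_{\text{dominant}}\zeta(Ns-E^*),$$
where $\zeta$ is the Riemann zeta function and $N\alpha-E^*=1$ in each factor. So $\zeta_G^*(s)$ converges for $\operatorname{Re}s>\alpha$ and has a pole of order $b^*$ at $\alpha$.

The statement about $F_{2,d}$ follows from Proposition~\ref{prop-examples}(b). The term $d$ may be dropped from the maximum because the fraction with $i=d$ exceeds it.\qed

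\end{document}
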